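\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{nota}{Notation}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}

\title{Processes with Irregular Inert Drift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
White constructed a reflected Brownian motion whose drift is a monotone, locally Lipschitz function $\mu$ of its local time. We determine how much continuity the construction needs. If $\mu$ has a concave modulus of continuity $\omega$ with $\int_0^1 dr/\sqrt{r\omega(r)}=\infty$, then almost every Brownian path gives exactly one solution. For every $\omega$ with a convergent integral, some $\mu$ with modulus $\omega$ gives uncountably many solutions and no strong solution. Uniqueness also holds for every $\mu$ of locally bounded variation, continuous or not.
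\end{abstract}

\section{Introduction}

This paper concerns pairs $(X,L)$ that satisfy
\begin{equation}\label{eq:main}
\begin{gathered}
X(t)=B(t)+L(t)+\int_0^t\mu(L(s))\,ds,\\
X(t)\geq0,\qquad \int_0^t 1_{\{X(s)>0\}}\,dL(s)=0,
\end{gathered}
\end{equation}
where $B$ is a standard Brownian motion and $L$ is continuous and nondecreasing, with $L(0)=0$. Knight \cite{knight} introduced the linear case to describe an inert particle struck by a Brownian one. White \cite[Theorem 2.1]{white} proved existence and uniqueness, with any continuous function in place of $B$, when $\mu$ is monotone and locally Lipschitz and satisfies a growth condition.

Later work has added more particles, gravitation, viscosity and more dimensions, with the drift still gained in proportion to the local time \cite{barnes,bbd,bb,bbch}. For irregular $\mu$ it helps to note that $Y=L-X$ solves
\begin{equation}\label{eq:max}
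dY(t)=-dB(t)-\mu\Bigl(\max_{s\leq t}Y(s)\Bigr)dt .
\end{equation}
For bounded Borel $\mu$ there is a weak solution, unique in law, by Girsanov's theorem; see \cite{bbch,fl} for this and more general results. The closest result on strong solutions that we know is due to Belfadli, Hamad\`ene and Ouknine \cite[Section 4]{bho}. They allow the drift to depend on $Y(t)$ too, and for \eqref{eq:max} their theorem gives pathwise uniqueness when $\mu$ is bounded and strictly decreasing. Their comparison argument does not apply to increasing $\mu$, which is Knight's case.

A bounded measurable drift that depends only on the current position always gives a strong solution \cite{ver}, and even a unique solution for almost every Brownian path \cite{davie}. A drift that depends on the whole past need not \cite{tsi}. We find where the change occurs for \eqref{eq:main}. Among concave moduli of continuity $\omega$ for $\mu$, the dividing condition is
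\begin{equation}\label{eq:crit}
\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty .
\end{equation}
Thus $r\log^2(1/r)$ is enough, while $r\log^{2+\varepsilon}(1/r)$ is not, and neither is any H\"older condition of order less than one.

In Section 2 the input is an arbitrary continuous function. We show that all solutions are flat on a common family of intervals, and derive a uniqueness criterion from the lengths of these intervals. A first, elementary, consequence is White's theorem without monotonicity and with Osgood's condition in place of the Lipschitz condition.

Section 3 applies the criterion to Brownian paths. We prove strong existence, and uniqueness among all solutions, adapted or not, when $|\mu(b)-\mu(a)|\leq g(a)\omega(|b-a|)$ with $\sqrt g$ locally integrable and $\omega$ satisfying \eqref{eq:crit}. This covers every monotone $\mu$. We also compute the probability of explosion.

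Section 4 shows that neither \eqref{eq:crit} nor the exponent $1/2$ on $g$ can be improved. The plan there is to show that nearby solutions separate and then to take a weak limit. This plan is not new: see Barlow \cite{barlow}, Bass, Burdzy and Chen \cite{bbc} for equations driven by stable processes, and Hess-Childs and Rowan \cite{hr} for additive noise and planar drifts of negative regularity. The mechanism of separation here comes from the excursions of $X$.

\section{Existence and Uniqueness for Continuous Paths}

Throughout, $\mu:[0,\infty)\to\R$ is Borel and locally bounded. Let $f$ be continuous with $f(0)\geq0$. A \emph{solution on $[0,T]$} for the input $f$ is a continuous nondecreasing $L$ with $L(0)=0$ such that
\[
x(t)=f(t)+L(t)+\int_0^t\mu(L(s))\,ds\geq0,\qquad \int_0^T1_{\{x(s)>0\}}\,dL(s)=0 .
\]
We call the problem \emph{well posed for $f$} if there is a function $L$ on an interval $[0,\zeta)$, with $\zeta=\infty$ or $L(\zeta-)=\infty$, whose restrictions to the intervals $[0,T]$, $T<\zeta$, are solutions and are the only solutions.

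A \emph{modulus} is a continuous, concave, nondecreasing $\omega:[0,\infty)\to[0,\infty)$ that vanishes exactly at $0$. Note that $\omega(r)/r$ is nonincreasing. We say that $\mu$ \emph{has modulus} $\omega$ if $|\mu(b)-\mu(a)|\leq\omega(|b-a|)$.

\begin{thm}\label{thm:det}
Suppose that on each bounded interval $\mu$ has a modulus $\omega$ with $\int_0^1dr/\omega(r)=\infty$. Then the problem is well posed for every $f$. Moreover, $\zeta=\infty$ if
\begin{equation}\label{eq:growth}
\sum_n\Bigl(1+\sup_{[n,n+1]}\mu^-\Bigr)^{-1}=\infty .
\end{equation}
\end{thm}

For monotone $\mu$, \eqref{eq:growth} is White's growth condition, so this contains \cite[Theorem 2.1]{white}.

By the Skorohod lemma \cite[Lemma 3.6.14]{ks}, $L$ is a solution exactly when
\begin{equation}\label{eq:sk}
L(t)=\max_{s\leq t}y(s)^+,\qquad\text{where}\quad y(t)=-f(t)-\int_0^t\mu(L(s))\,ds,
\end{equation}
and then $x=L-y$.

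We will use the following truncation twice. A function bounded by $R$ is a solution for $\mu$ if and only if it is a solution for $\mu_R(l)=\mu(l\wedge R)$. Suppose the problem for $\mu_R$ is well posed for a sequence of values $R\to\infty$. The corresponding solutions then agree until they reach the smaller level, and they fit together to show that the problem for $\mu$ is well posed.

In the next three lemmas we therefore assume $|\mu|\leq m$, where $m>0$.

\begin{nota}
Put $\hat y(t)=mt-f(t)$ and $\hat L(t)=\max_{s\leq t}\hat y(s)^+$. Let $Z$ be the closed support of $d\hat L$. It depends only on $f$ and $m$.
\end{nota}

\begin{lem}\label{lem:flat}
Every solution is constant on every interval disjoint from $Z$.
\end{lem}
\begin{proof}
The function $\hat y-y$ is nonnegative and nondecreasing. Since
\[
x(t)=\max\Bigl\{-y(t),\ \max_{s\leq t}(y(s)-y(t))\Bigr\},
\]
and the same formula expresses $\hat x=\hat L-\hat y$ in terms of $\hat y$, we have $\hat x\leq x$. Hence for $s<t$,
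\begin{align*}
L(t)-L(s)&=\Bigl(\max_{[s,t]}y-y(s)-x(s)\Bigr)^+\\
&\leq\Bigl(\max_{[s,t]}\hat y-\hat y(s)-\hat x(s)\Bigr)^+=\hat L(t)-\hat L(s).\qedhere
\end{align*}
\end{proof}

Now suppose that $\omega$ is a modulus, $g:[0,\infty)\to[0,\infty]$ is Borel, and
\begin{equation}\label{eq:gw}
|\mu(b)-\mu(a)|\leq g(a)\,\omega(|b-a|)\qquad\text{for all } a\neq b .
\end{equation}
Fix a solution $L$ on $[0,T]$ with $\int_0^Tg(L(u))\,du<\infty$. For $G>0$ and $0\leq s<t\leq T$ set
\[
S_G(s,t)=G\int_{Z\cap[s,t]}g(L(u))\,du+\sum_J\log\Bigl(1+G\int_Jg(L(u))\,du\Bigr),
\]
where $J$ runs over the components of $(s,t)\setminus Z$. Let $L'$ be any other solution on $[0,T]$, with $y'$ as in \eqref{eq:sk}. Put $D=y-y'$ and $\rho(t)=\max_{s\leq t}|D(s)|$. By \eqref{eq:sk}, $|L-L'|\leq\rho$.

\begin{lem}\label{lem:growth}
If $\rho(s)>0$ and $\omega(\rho(s))\leq G\rho(s)$, then $\log(\rho(t)/\rho(s))\leq S_G(s,t)$.
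\end{lem}
\begin{proof}
The function $\rho$ is Lipschitz and nondecreasing, and almost everywhere
\[
\dot\rho\leq|\dot D|\leq g(L)\,\omega(|L-L'|).
\]
By concavity, $\omega(\rho)\leq G\rho$ on all of $[s,t]$. So $\dot\rho/\rho\leq Gg(L)$ a.e., and we use this bound on $Z$. On a component $J=(a,b)$, both $L$ and $L'$ are constant by Lemma \ref{lem:flat}. There $\omega(|L-L'|)\leq G\rho(a)$, and so $\rho(b)\leq\rho(a)(1+G\int_Jg(L))$. Since $\log\rho$ is absolutely continuous on $[s,t]$, these contributions add up to the stated bound.
\end{proof}

\begin{lem}\label{lem:crit}
Let $0<\theta\leq1$. Suppose there are a nondecreasing function $A:[0,T]\to\R$ and numbers $e_j\geq0$ with $\sum_j4^{-j\theta}e_j<\infty$ such that
\begin{equation}\label{eq:Sbound}
S_{4^j}(s,t)\leq4^{j\theta}(A(t)-A(s))+e_j\qquad(j\geq1,\ 0\leq s<t\leq T).
\end{equation}
If $\int_0^1r^{\theta-1}\omega(r)^{-\theta}dr=\infty$, then $L$ is the only solution on $[0,T]$.
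\end{lem}
\begin{proof}
Since $\omega(r)\geq r\omega(1)$ on $[0,1]$, replacing $\omega(r)$ by $\omega(r)+r$ preserves the hypotheses. So assume $\omega(r)>r$ for $r>0$. Suppose $\rho(T)>0$. The intervals
\[
P_j=\{r\in(0,\rho(T)]:4^{j-1}<\omega(r)/r\leq4^j\},\qquad j\geq1,
\]
partition $(0,\rho(T)]$. For each $P_j$ with interior, take $b_j<c_j$ in $P_j$, and let $s_j<t_j$ be the first times at which $\rho$ equals $b_j$ and $c_j$. By Lemma \ref{lem:growth},
\[
\int_{b_j}^{c_j}r^{\theta-1}\omega(r)^{-\theta}dr\leq4^{-(j-1)\theta}\log\frac{c_j}{b_j}\leq4\bigl(A(t_j)-A(s_j)+4^{-j\theta}e_j\bigr).
\]
The intervals $[s_j,t_j]$ are disjoint. Summing, and letting $[b_j,c_j]$ exhaust $P_j$, we get
\[
\int_0^{\rho(T)}r^{\theta-1}\omega(r)^{-\theta}dr\leq4(A(T)-A(0))+4\sum_j4^{-j\theta}e_j<\infty ,
\]
a contradiction. So $\rho(T)=0$ and $L'=L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:det}]
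By truncation, it is enough to prove well-posedness for bounded $\mu$ with a single modulus. Uniqueness follows from Lemma \ref{lem:crit} with $g=1$, $\theta=1$, $A(t)=t$ and $e_j=0$, because $\log(1+v)\leq v$.

For existence, solve \eqref{eq:sk} with $\mu(L((s-1/k)^+))$ in place of $\mu(L(s))$. This can be done successively on intervals of length $1/k$. The resulting functions $y_k+f$ are uniformly Lipschitz, so a subsequence converges locally uniformly. As $\mu$ is continuous, the limit satisfies \eqref{eq:sk}.

The last assertion follows by White's argument. If $\zeta<\infty$, let $t_n$ be the first time that $L=n$. Then $x(t_n)=0$ for $n\geq1$, so
\[
1\leq f(t_n)-f(t_{n+1})+(t_{n+1}-t_n)\sup_{[n,n+1]}\mu^- .
\]
Here $f(t_n)-f(t_{n+1})\to0$, so \eqref{eq:growth} would give $\sum(t_{n+1}-t_n)=\infty$.
\end{proof}

\begin{rem}[Necessity of Osgood's condition]
Take $f(t)=-t$ and $\mu=1-\omega$. Each solution of $\dot L=\omega(L)$, $L(0)=0$, solves our problem with $x=0$, and there are infinitely many when $\int_0^1dr/\omega(r)<\infty$. For $\omega(r)=\sqrt r$ this is the example in \cite[Remark 1]{white}. Corollary \ref{cor:bv} shows that these same drifts give uniqueness for Brownian input.
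\end{rem}

\section{Existence and Uniqueness for Brownian Paths}

The main positive result is the following.

\begin{thm}\label{thm:bm}
Suppose that for each $R$ there are a modulus $\omega$ and a Borel function $g:[0,R]\to[0,\infty]$ such that \eqref{eq:gw} holds on $[0,R]$ and
\[
\int_0^1\frac{dr}{\sqrt{r\,\omega(r)}}=\infty,\qquad\int_0^R\sqrt{g(a)}\,da<\infty .
\]
Then the problem is well posed for almost every Brownian path $B$. The solution is adapted to the completed filtration of $B$.
\end{thm}

We need two lemmas. A \emph{weak solution} is an adapted pair $(B,L)$ satisfying \eqref{eq:main} on a filtered probability space on which $B$ is a Brownian motion for the filtration. The first lemma is the usual Girsanov construction, as in \cite{bbch,bho}.

\begin{lem}\label{lem:weak}
For bounded Borel $\mu$ there is a weak solution, and the law of $(B,L)$ is unique. The law of $w=B+\int_0^\cdot\mu(L(s))\,ds$ on $[0,t]$ has density
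\begin{equation}\label{eq:dens}
\exp\Bigl(\int_0^t\mu(L)\,dw-\frac12\int_0^t\mu(L)^2ds\Bigr),\qquad L(s)=\max_{u\leq s}(-w(u)),
\end{equation}
with respect to Wiener measure.
\end{lem}
\begin{proof}
Define a measure on path space by the densities \eqref{eq:dens}. Under it, $B=w-\int\mu(L)\,ds$ is a Brownian motion, and \eqref{eq:sk} holds with $y=-w$. Conversely, given a weak solution, $w$ becomes a Brownian motion under the change of measure by the reciprocal of \eqref{eq:dens}. So the law of $w$ is determined, and $L$ and $B$ are functions of $w$.
\end{proof}

In particular $X=w+L$ is locally equivalent in law to reflected Brownian motion, and $L$ is its local time at $0$.

We recall some facts about passage times \cite{ry}. For $m\geq0$, the first passage process of a Brownian motion with drift $m$ is a pure jump subordinator. Its Laplace exponent and L\'evy measure are
\[
\psi(\lambda)=\sqrt{m^2+2\lambda}-m,\qquad\Pi(du)=(2\pi u^3)^{-1/2}e^{-m^2u/2}\,du .
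\]
Take $m=0$ and $\tau(l)=\inf\{t:L(t)>l\}$. The exponential formula for Poisson point processes shows that, when $w$ has Wiener measure $P_0$ and $\varphi\geq0$ is Borel,
\begin{equation}\label{eq:expf}
E_0\exp\Bigl(-\int_0^{\tau(l)}\varphi(L(s))\,ds\Bigr)=\exp\Bigl(-\int_0^l\sqrt{2\varphi(a)}\,da\Bigr).
\end{equation}

\begin{lem}\label{lem:S}
Let $|\mu|\leq m$ with $m>0$, let $(B,L)$ be a weak solution, and let $\sqrt g$ be locally integrable. Almost surely, for every $T$, we have $\int_0^Tg(L(s))\,ds<\infty$, and there are $A$ and $(e_j)$ as in Lemma \ref{lem:crit} with $\theta=1/2$.
\end{lem}
\begin{proof}
Take $\varphi=\lambda g$ in \eqref{eq:expf} and let $\lambda\downarrow0$. This proves the first assertion under $P_0$, and Lemma \ref{lem:weak} transfers it to the weak solution.

Let $(\F_t)$ be the filtration, with the usual augmentation, and let $\hat\tau(a)=\inf\{t:\hat L(t)>a\}$. This is the subordinator described above, relative to the filtration $(\F_{\hat\tau(a)})$. The set $Z$ is Lebesgue null, and the components of its complement are the intervals $(\hat\tau(a-),\hat\tau(a))$. By Lemma \ref{lem:flat}, on such an interval $g(L)$ equals
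\[
\gamma(a)=g\bigl(L(\hat\tau(a-))\bigr),
\]
and $\gamma$ is predictable. Writing $\Delta\hat\tau$ for the jumps of $\hat\tau$, we have
\begin{equation}\label{eq:fin}
\sum_{b\leq a}\gamma(b)\Delta\hat\tau(b)=\int_0^{\hat\tau(a)}g(L(s))\,ds<\infty .
\end{equation}

We claim that $\Gamma(a)=\int_0^a\sqrt{\gamma(b)}\,db$ is finite. With $\gamma_k=\gamma\wedge k$, the process
\[
\exp\Bigl(-\sum_{b\leq a}\gamma_k(b)\Delta\hat\tau(b)+\int_0^a\psi(\gamma_k(b))\,db\Bigr)
\]
is a positive local martingale, so it has mean at most $1$. This bound remains true if $\gamma_k$ is replaced by $\gamma$ in the sum, and then, by monotone convergence, in the integral as well. With \eqref{eq:fin} this gives $\int_0^a\psi(\gamma)\,db<\infty$ a.s. The claim follows from $\sqrt\gamma\leq\psi(\gamma)+m$.

For $i=1,2$, the constant $c_i=\int_0^\infty\log^i(1+u)\,u^{-3/2}du$ is finite, and by scaling
\begin{equation}\label{eq:scale}
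\int_0^\infty\log^i(1+4^j\gamma u)\,\Pi(du)\leq c_i2^j\sqrt\gamma .
\end{equation}
Let $N_j(a)$ be the compensated sum
\[
N_j(a)=\sum_{b\leq a}\log\bigl(1+4^j\gamma(b)\Delta\hat\tau(b)\bigr)-\int_0^a\!\!\int_0^\infty\log(1+4^j\gamma(b)u)\,\Pi(du)\,db .
\]
Stop it at $a_k=k\wedge\inf\{a:\Gamma(a)\geq k\}$. By \eqref{eq:scale} and Doob's inequality,
\[
E\sup_{a\leq a_k}N_j(a)^2\leq4c_22^jk .
\]
Hence $\sum_j2^{-j}\sup_{a\leq a_k}|N_j(a)|$ has finite mean. Since $a_k\to\infty$, almost surely for every $T$ the numbers $e_j=2\sup_{a\leq\hat L(T)}|N_j(a)|$ satisfy $\sum_j2^{-j}e_j<\infty$.

Finally, distinct components of $(s,t)\setminus Z$ lie in distinct intervals $(\hat\tau(b-),\hat\tau(b))$ with $\hat L(s)\leq b\leq\hat L(t)$. So \eqref{eq:scale} gives, for all $s<t\leq T$ at once,
\[
S_{4^j}(s,t)\leq c_12^j\bigl(\Gamma(\hat L(t))-\Gamma(\hat L(s))\bigr)+e_j .
\]
Take $A=c_1\Gamma\circ\hat L$.
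\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bm}]
Truncate $\mu$ at a level $R'\in(R-1,R]$ with $g(R')<\infty$. The truncated drift is bounded and satisfies \eqref{eq:gw} on $[0,\infty)$, with $g(a\wedge R')$ in place of $g(a)$. So we may assume that $\mu$ is bounded and that one pair $g,\omega$ works on $[0,\infty)$.

Take a weak solution $(B,L)$. By Lemmas \ref{lem:S} and \ref{lem:crit}, almost surely $L$ is the only solution for the input $B$ on every $[0,T]$.

It remains to check measurability. Fix $t$. The pairs $(f,L)\in C[0,t]^2$ satisfying \eqref{eq:sk} form a Borel set. Consider the set of inputs that have a solution, the set that have two, and the set that have a solution with $L(t)\leq c$. Each is a projection of a Borel set, and is therefore measurable for the completed Wiener measure \cite[Theorem 21.10]{kechris}. By the previous paragraph, almost every input belongs to the first set and not to the second. Using all rational $t$, we conclude that the problem is well posed for Wiener-almost every input. Measurability of the third set shows that the solution is adapted.
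\end{proof}

For Brownian input, then, the continuity and Lipschitz assumptions in White's theorem can be dropped altogether.

\begin{cor}\label{cor:bv}
The conclusion of Theorem \ref{thm:bm} holds for every $\mu$ of locally bounded variation, and in particular for every monotone $\mu$.
\end{cor}
\begin{proof}
We use a maximal function as a pointwise Lipschitz constant, a device familiar from \cite{cdl}. Let $V(a)$ be the variation of $\mu$ on $[0,a\wedge R]$, with $V(a)=0$ for $a<0$, and let $v$ be its Stieltjes measure. Let $g(a)$ be the supremum of $v(I)/|I|$ over bounded open intervals $I$ containing $a$. For $0\leq a<b\leq R$ we have $|\mu(b)-\mu(a)|\leq v([a,b])$, so \eqref{eq:gw} holds on $[0,R]$ with $\omega(r)=r$. By the Hardy--Littlewood inequality, $\{g>\lambda\}$ has measure at most $2V(R)/\lambda$. Hence $\int_0^R\sqrt g<\infty$.
\end{proof}

\subsection{Explosion}

\begin{thm}\label{thm:expl}
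Under the hypothesis of Theorem \ref{thm:bm},
\[
P(\zeta<\infty)=\begin{cases}0,&\text{if }\int_0^\infty\bigl(\mu+\sqrt{\mu^2+1}\bigr)\,dl=\infty,\\[2pt]
\exp\bigl(-2\int_0^\infty\mu^+\,dl\bigr)>0,&\text{otherwise.}\end{cases}
\]
\end{thm}
\begin{proof}
To compute the law of $\tau(l)$, we may truncate $\mu$ above $l$. Under $P_0$ we have $w(\tau(a))=-a$, so
\[
\int_0^{\tau(l)}\mu(L)\,dw=-\int_0^l\mu(a)\,da .
\]
This is immediate for indicators of intervals and extends to bounded Borel $\mu$ by the monotone class theorem. Now \eqref{eq:dens}, and \eqref{eq:expf} with $\varphi=\lambda+\mu^2/2$, give
\[
Ee^{-\lambda\tau(l)}=\exp\Bigl(-\int_0^l\bigl(\mu+\sqrt{\mu^2+2\lambda}\bigr)\,da\Bigr),\qquad\lambda>0 .
\]
Let $l\to\infty$, so that $\tau(l)\uparrow\zeta$. For $\lambda\leq1/2$, concavity in $\lambda$ shows that the integrand lies between $2\lambda(\mu+\sqrt{\mu^2+1})$ and $\mu+\sqrt{\mu^2+1}$. It decreases to $2\mu^+$ as $\lambda\downarrow0$, and both cases follow.
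\end{proof}

For monotone $\mu$ the integral in Theorem \ref{thm:expl} diverges exactly when \eqref{eq:growth} holds. White's growth condition is therefore necessary for Brownian input as well as sufficient.

\section{A Process with Inert Drift and No Strong Solution}

Call a bounded drift $\mu$ \emph{singular} if it has both of the following properties.
\begin{enumerate}
\item For almost every Brownian path and every $t>0$, there are uncountably many solutions on $[0,t]$.
\item Pathwise uniqueness fails for \eqref{eq:main}, and there is no strong solution.
\end{enumerate}

\begin{thm}\label{thm:sharp}
{\rm(a)} If $\omega$ is a modulus with $\int_0^1dr/\sqrt{r\omega(r)}<\infty$, there is a singular $\mu$ with modulus $\omega$.

{\rm(b)} There is a singular $\mu$ satisfying $|\mu(b)-\mu(a)|\leq g(a)|b-a|$ for $a\neq b$, where $g^p$ is locally integrable for every $0<p<1/2$.

In both cases $\mu$ can be taken continuous, nonnegative, compactly supported, and Lipschitz on $[\varepsilon,\infty)$ for each $\varepsilon>0$.
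\end{thm}

The drift will be a sequence of sawtooth functions accumulating at $0$. We write $W=-B$ and $M(t)=\max_{s\leq t}W(s)$, and let $H_a$ be the hitting time of $a>0$ by $W$. Recall that $H_a$ has the law of $a^2/\N^2$, with $\N$ standard normal. Its density is at most $au^{-3/2}$, and $P(H_a>t)\leq a/\sqrt t$. The letter $C$ denotes absolute constants.

\subsection{Separation by one sawtooth}

Let $G\geq4$, $G^{-1/2}\leq\ell\leq1$ and $0<r\leq G^{-14}$. Let $I$ be the largest subinterval of $[\ell/4,3\ell/4]$ with endpoints in $2r\mathbb Z$. It contains $[\ell/3,2\ell/3]$. Define
\[
\nu(l)=\nu_{G,\ell,r}(l)=G\,\mathrm{dist}(l,2r\mathbb Z)\,1_I(l),\qquad l\in\R .
\]
Then $\nu$ is $G$-Lipschitz and $0\leq\nu\leq Gr$. By Picard iteration, for each initial value the equation
\begin{equation}\label{eq:saw}
y(t)=y(0)+W(t)-\int_0^t\nu(L(s))\,ds,\qquad L(t)=\max_{s\leq t}y(s),
\end{equation}
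has a unique solution, and it is adapted to the filtration $(\F_t)$ of $W$.

\begin{lem}\label{lem:saw}
Put $n=\ell\sqrt G$ and $\delta=G^{-11}$. Let $y,y'$ solve \eqref{eq:saw} with $|y(0)|,|y'(0)|\leq\delta/2$, and let $D=y-y'$. With probability at least $1-C/n$, we have $|y-W|\leq\delta$ and $|y'-W|\leq\delta$ on $[0,H_\ell]$, and
\begin{equation}\label{eq:sep}
|D(H_\ell)|\geq e^{-n/1000}\min\bigl(e^{n/100}|D(0)|,\ r\bigr).
\end{equation}
\end{lem}

\begin{proof}
By the choice of $C$ we may assume that $n$ is large. Then so is $G$, since $G\geq n^2$. Put $\Delta=L-L'$. For $t\leq G$ we have $|y-W|\leq\delta/2+G^2r\leq\delta$. The same holds for $y'$, so
\begin{equation}\label{eq:close}
|y-W|,\ |y'-W|,\ |L-M|,\ |L'-M|\ \leq\ \delta\qquad\text{on }[0,G].
\end{equation}

\emph{Step 1: crossing times.} Let $h=G^{-5}$ and $N=\lceil2\ell/h\rceil\leq3\ell/h$. Let $U=M-W$, a reflected Brownian motion. Put $\beta_0=\sigma_0=0$, and for $k\geq1$,
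\begin{gather*}
\alpha_k=\inf\{t>\sigma_{k-1}:U(t)=h\},\qquad\beta_k=\inf\{t>\alpha_k:U(t)=3\delta\},\\
\sigma_k=\inf\{t>\beta_k:U(t)=0\}.
\end{gather*}
Define
\[
\xi_k=M(\alpha_k)-M(\sigma_{k-1}),\qquad s_k=\alpha_k-\beta_{k-1},\qquad u_k=\beta_k-\alpha_k,\qquad p_k=y(\sigma_{k-1})+\xi_k .
\]
By standard properties of reflected Brownian motion, $\xi_k$ is exponential with mean $h$ and independent of $\F_{\sigma_{k-1}}$, and $E(\alpha_k-\sigma_{k-1})=h^2$. Also $u_k$ is independent of $\F_{\alpha_k}$ and has the law of $H_{\bar h}$, where $\bar h=h-3\delta$. Note that $M(\beta_k)=W(\sigma_k)=\xi_1+\dots+\xi_k$.

Let
\[
\kappa_k=-\frac{\nu(L(\alpha_k))-\nu(L'(\alpha_k))}{\Delta(\alpha_k)},
\]
with $\kappa_k=0$ if $\Delta(\alpha_k)=0$. This is $\F_{\alpha_k}$-measurable, and $|\kappa_k|\leq G$. Put $V_k=\log|1+\kappa_ku_k|$. Then $E(V_k\mid\F_{\alpha_k})=\phi(\kappa_k)$, where $\phi(\kappa)=E\log|1+\kappa\bar h^2/\N^2|$. We claim that
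\begin{equation}\label{eq:phi}
\phi\geq0,\qquad\phi(G)\geq\tfrac12h\sqrt G,\qquad E(V_k^2\mid\F_{\alpha_k})\leq Ch\sqrt G .
\end{equation}
The first inequality is clear for $\kappa\geq0$. For $\kappa<0$, with $a=\bar h\sqrt{|\kappa|}$,
\[
\phi(\kappa)=E\log|\N-a|+E\log|\N+a|-2E\log|\N|\geq0,
\]
because $|\N\pm a|$ is stochastically larger than $|\N|$. The second follows from $\phi(G)\geq(\log2)P(|\N|\leq\bar h\sqrt G)$ and $\sqrt{2/\pi}\,\log2>1/2$. The third follows by scaling from the bound $hu^{-3/2}$ on the density of $u_k$, since $\int_0^\infty\log^2|1\pm v|\,v^{-3/2}dv<\infty$.

\emph{Step 2: a good event.} Let $Q=\{p\in\R:\mathrm{dist}(p,\frac32r+2r\mathbb Z)\leq r/8\}$. We show that each of the following fails with probability at most $C/n$. Recall that $G^{-1/2}\leq1/n$.
\begin{enumerate}
\item[(G1)] $|\xi_1+\dots+\xi_k-kh|\leq\ell/100$ for all $k\leq N$, and $\beta_N\leq G$.
\item[(G2)] $s_1+\dots+s_N\leq G^{-4}$, and $\xi_k>2\delta$ for all $k\leq N$.
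\item[(G3)] $|1+\kappa_ku_k|\geq1/G$ for all $k\leq N$.
\item[(G4)] $\bigl|\sum_{i\leq k}(V_i-\phi(\kappa_i))\bigr|\leq n/10^4$ for all $k\leq N$.
\item[(G5)] $p_k\in Q$ for at least $\ell/(50h)$ integers $k\in[0.4\,\ell/h,\ 0.6\,\ell/h]$.
\end{enumerate}

The first part of (G1) fails with probability at most $Ch/\ell$, by Kolmogorov's inequality. When it holds, $M(\beta_N)<4$, so $\beta_N<H_4$, and $P(H_4>G)\leq4/\sqrt G$.

For (G2), the sum $\sum_{k\leq N}(\alpha_k-\sigma_{k-1})$ has mean at most $3G^{-5}$. The sum $\sum_{k\leq N}(\sigma_k-\beta_k)$ has the law of $H_{3\delta N}$, with $3\delta N\leq9G^{-6}$. So each exceeds $G^{-4}/2$ with probability at most $C/G$. Also $P(\min_{k\leq N}\xi_k\leq2\delta)\leq2\delta N/h\leq6/G$.

The $k$th inequality in (G3) fails only if $\kappa_k<0$ and $|\kappa_k|u_k$ is within $1/G$ of $1$. By the density bound, this has conditional probability at most $Ch\sqrt{|\kappa_k|}/G\leq Ch/\sqrt G$. Now sum over $k\leq N$.

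The sums in (G4) form a martingale whose final variance is at most $CNh\sqrt G\leq Cn$, by \eqref{eq:phi}. Apply Doob's inequality.

For (G5), $Q$ occupies one eighth of each interval of length $2r$, and the density of $\xi_k$ varies by a factor of at most $e^{2r/h}$ on such an interval. Hence $P(p_k\in Q\mid\F_{\sigma_{k-1}})\geq1/9$. The sum of these conditional probabilities over the stated range is at least $0.022\,\ell/h$. Chebyshev's inequality for the compensated count bounds the probability of failure by $Ch/\ell$.

From now on we assume (G1)--(G5). Put $d_k=D(\beta_k)$. By (G1), $H_\ell\leq\beta_N\leq G$, so \eqref{eq:close} gives the first assertion of the lemma. On $[H_\ell,\beta_N]$ both $L$ and $L'$ exceed $3\ell/4$, so $D(H_\ell)=d_N$. We may assume $d_0\neq0$.

\emph{Step 3: a product formula.} We prove by induction on $k\leq N$ that
\begin{gather}
|\Delta(\beta_k)|\leq2G|d_k|,\label{eq:i1}\\
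|\Delta(\alpha_k)-d_{k-1}|\leq4G^2s_k|d_{k-1}|,\label{eq:i2}\\
d_k=d_{k-1}(1+\kappa_ku_k)(1+\varepsilon_k),\qquad|\varepsilon_k|\leq12G^3s_k .\label{eq:i3}
\end{gather}
For $k=0$ only \eqref{eq:i1} is asserted, and it holds because $\Delta(0)=d_0$.

Assume \eqref{eq:i1} for $k-1$, and let $\eta$ be the maximum of $|D-d_{k-1}|$ on $[\beta_{k-1},\alpha_k]$. For $t$ in this interval,
\[
|\Delta(t)|\leq\max\Bigl(|\Delta(\beta_{k-1})|,\ \max_{[\beta_{k-1},t]}|D|\Bigr)\leq2G|d_{k-1}|+\eta .
\]
Since $|\dot D|\leq G|\Delta|$ and $Gs_k\leq1/2$, it follows that $\eta\leq4G^2s_k|d_{k-1}|$.

As $\xi_k>2\delta$, \eqref{eq:close} shows that both $L$ and $L'$ increase during $[\beta_{k-1},\alpha_k]$. Thus $L(\alpha_k)$ and $L'(\alpha_k)$ are the maxima of $y$ and $y'$ over this interval. Their difference lies between the minimum and the maximum of $D$ there, which proves \eqref{eq:i2}.

On $[\alpha_k,\beta_k]$ we have $U\geq3\delta$, so $L-y$ and $L'-y'$ are positive by \eqref{eq:close}. Hence $L$ and $L'$ are constant there, and
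\[
d_k=D(\alpha_k)+\kappa_ku_k\Delta(\alpha_k).
\]
Therefore $|d_k-d_{k-1}(1+\kappa_ku_k)|\leq\eta(1+|\kappa_ku_k|)$. By (G3),
\[
1+|\kappa_ku_k|\leq2+|1+\kappa_ku_k|\leq3G|1+\kappa_ku_k|,
\]
and \eqref{eq:i3} follows. Finally, $|d_k|\geq(1-12/G)|d_{k-1}|/G$ and $|\Delta(\beta_k)|=|\Delta(\alpha_k)|\leq(1+4G^{-2})|d_{k-1}|$. These give \eqref{eq:i1} and complete the induction.

Since $\sum|\varepsilon_k|\leq12/G$, \eqref{eq:i3} and (G4) show that for every $0\leq k\leq N$,
\begin{equation}\label{eq:logd}
\log|d_N|\geq\log|d_k|+\sum_{k<i\leq N}\phi(\kappa_i)-\frac{2n}{10^4}-1 .
\end{equation}

\emph{Step 4: growth.} If $|d_k|>r/8$ for some $k\leq N$, then \eqref{eq:logd} and $\phi\geq0$ give $|d_N|\geq re^{-n/1000}$, as $n$ is large.

Otherwise $0<|\Delta(\alpha_k)|\leq r/4$ for all $1\leq k\leq N$, by \eqref{eq:i2} and \eqref{eq:i3}. Consider an index $k$ counted in (G5). On $[\beta_{k-1},\alpha_k]$, the maximum of $W$ is $W(\sigma_{k-1})+\xi_k$, and $y-W$ varies by at most $Grs_k\leq r/8$. So $|L(\alpha_k)-p_k|\leq r/8$. It follows that $L(\alpha_k)$ and $L'(\alpha_k)$ are both within $r/2$ of the same point of $\frac32r+2r\mathbb Z$. By (G1) and \eqref{eq:close}, both also lie in $[\ell/3,2\ell/3]$. They are thus on the same descending side of a tooth of $\nu$, and $\kappa_k=G$. By \eqref{eq:phi} and (G5),
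\[
\sum_{i\leq N}\phi(\kappa_i)\geq\frac{\ell}{50h}\cdot\frac{h\sqrt G}2=\frac n{100}.
\]
Now \eqref{eq:logd} with $k=0$ gives \eqref{eq:sep}.
\end{proof}

\subsection{Construction of the drift}

Let $j_0\geq1$, and suppose that sequences $(n_j)_{j\geq j_0}$ and $(r_j)_{j\geq j_0}$ satisfy
\begin{equation}\label{eq:seq}
\begin{gathered}
n_j\geq j^2,\qquad n_{j+1}\leq4n_j,\qquad\sum_j2^{-j}n_j\leq1,\\
0<r_j\leq4^{-14j},\qquad\log(r_j/r_{j+1})\leq n_j/200 .
\end{gathered}
\end{equation}
Put $\ell_j=2^{-j}n_j$ and $a_j=\sum_{i\geq j}\ell_i$, and define
\[
\mu_j(l)=\nu_{4^j,\ell_j,r_j}(l-a_{j+1}),\qquad\mu=\sum_{j\geq j_0}\mu_j .
\]
The function $\mu_j$ is supported in the middle half of $[a_{j+1},a_j]$, and $0\leq\mu_j\leq4^{-13j}$. So $\mu$ has the properties listed at the end of Theorem \ref{thm:sharp}.

\begin{lem}\label{lem:sing}
This $\mu$ is singular.
\end{lem}
\begin{proof}
Fix an integer $q\geq2$. The partial sums $\mu^k=\sum_{j<k}\mu_j$ are Lipschitz and converge uniformly to $\mu$. For $1\leq i\leq q$, let $y^{k,i}$ be the solution of \eqref{eq:sk} with drift $\mu^k$ and input $B+ir_k$. It is adapted to $B$.

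Fix $i\neq i'$, and write $y=y^{k,i}$, $y'=y^{k,i'}$ and $D=y-y'$. Put $T_j=H_{a_j}$, $\delta_j=4^{-11j}$ and $c_j=r_je^{-n_j/1000}$. For $j_0\leq j\leq k$, let $E_j$ be the event that
\[
|y-W|\leq\delta_j\ \text{ and }\ |y'-W|\leq\delta_j\ \text{ on }[0,T_j],\qquad|D(T_j)|\geq c_j .
\]
Since $\mu^k$ vanishes on $[0,a_k]$, we have $y=W-ir_k$ and $y'=W-i'r_k$ until $T_k$. So $E_k$ holds surely once $k$ is so large that $qr_k\leq\delta_k$.

Let $j<k$, and condition on $\F_{T_{j+1}}$ within $E_{j+1}$. Apply Lemma \ref{lem:saw} with parameters $4^j,\ell_j,r_j$ to the Brownian motion $W(T_{j+1}+\cdot)-a_{j+1}$. The initial values are $y(T_{j+1})-a_{j+1}$ and $y'(T_{j+1})-a_{j+1}$, which are at most $\delta_{j+1}\leq\delta_j/2$ in absolute value. Let $\tilde y$ be the first of the two solutions in that lemma, and $\tilde L$ its running maximum.

On the event of the lemma, $\tilde L\in[-\delta_j,\ell_j+\delta_j]$ until time $T_j-T_{j+1}$. The drift $\mu^k$ equals $\mu_j$ on $[a_{j+1}-\delta_j,a_j+\delta_j]$ and vanishes within $\delta_j$ of $a_{j+1}$. Also $|L(T_{j+1})-a_{j+1}|\leq\delta_j$. Hence
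\[
\mu^k\bigl(L(T_{j+1})\vee(a_{j+1}+\tilde L)\bigr)=\nu_{4^j,\ell_j,r_j}(\tilde L)
\]
during this time. By uniqueness for the drift $\mu^k$, we get $y(T_{j+1}+\cdot)=a_{j+1}+\tilde y$ on $[0,T_j-T_{j+1}]$, and likewise for $y'$. By \eqref{eq:seq},
\[
e^{n_j/100}c_{j+1}\geq e^{6n_j/1000}r_{j+1}\geq r_j ,
\]
so \eqref{eq:sep} shows that $E_j$ occurs. Thus $P(E_{j+1}\setminus E_j)\leq C/j^2$. Summing, we find for every $t>0$, every $j\geq j_0$ and all large $k$ that
\begin{equation}\label{eq:apart}
P\Bigl(\max_{[0,t]}|y^{k,i}-y^{k,i'}|\geq c_j\Bigr)\geq1-\frac Cj-P(T_j>t).
\end{equation}

The functions $y^{k,i}-W$ are $1$-Lipschitz and their initial values tend to $0$. So $(B,y^{k,1},\dots,y^{k,q})$ has a subsequence converging in law, to $(B,y^1,\dots,y^q)$, say. Each $y^i$ satisfies \eqref{eq:sk} with drift $\mu$ and input $B$, because $\mu$ is continuous and $\mu^k\to\mu$ uniformly. Independence of the increments of $B$ from the joint past is preserved in the limit. We therefore have $q$ weak solutions $(B,L^i)$ with a common filtration and a common Brownian motion.

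The event in \eqref{eq:apart} is closed, so the bound holds in the limit. Letting $j\to\infty$, we see that $y^1,\dots,y^q$ are almost surely pairwise distinct on $[0,t]$. Since $y^i$ is determined by $B$ and $L^i$, so are $L^1,\dots,L^q$. In particular, pathwise uniqueness fails.

By Lemma \ref{lem:weak}, the conditional law $K_t(f,\cdot)$ of $L|_{[0,t]}$ given $B=f$ is the same for all weak solutions. For almost every $f$, and every $z\in C[0,t]$,
\[
q\,K_t(f,\{z\})=\sum_{i=1}^qP\bigl(L^i|_{[0,t]}=z\bigm|B=f\bigr)\leq1 .
\]
As $q$ is arbitrary, $K_t(f,\cdot)$ has no atoms. It is carried by the solutions for the input $f$, so there are uncountably many of these. Taking $t=1,1/2,1/3,\dots$ gives the first property of a singular drift. A strong solution would make $K_t(f,\cdot)$ a point mass, so none exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(a) Convergence of the integral forces $\omega(r)/r\to\infty$ as $r\to0$. For large $j$, choose $\bar r_j\in(0,1)$ with $\omega(\bar r_j)=4^j\bar r_j$. These numbers decrease, and $\sqrt{r\omega(r)}\leq2^{j+1}r$ on $[\bar r_{j+1},\bar r_j]$. Hence $\sum_j2^{-j}\log(\bar r_j/\bar r_{j+1})<\infty$. Put
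\[
r_j=4^{-14j}\bar r_j,\qquad b_j=j^2+200\log(r_j/r_{j+1}),\qquad n_j=\sum_{i\geq j}4^{j-i}b_i .
\]
Then $n_j=b_j+n_{j+1}/4$ and $\sum_j2^{-j}n_j\leq2\sum_j2^{-j}b_j<\infty$. So \eqref{eq:seq} holds for $j_0$ large, and $\mu$ is singular by Lemma \ref{lem:sing}. Since $\omega(r)\geq4^jr$ for $r\leq r_j$,
\[
|\mu_j(b)-\mu_j(a)|\leq4^j\min(|b-a|,r_j)\leq\omega(|b-a|).
\]
The $\mu_j$ are nonnegative with disjoint supports, so $\mu=\sup_j\mu_j$ also has modulus $\omega$.

(b) Take $n_j=j^2$ and $r_j=4^{-14j}$, which satisfy \eqref{eq:seq} for $j_0$ large. Let $a\geq a_{j+1}$. The function $\mu$ is $4^{j+1}$-Lipschitz on $[a_{j+2},\infty)$. For $b<a_{j+2}$ we have $|\mu(b)-\mu(a)|\leq1\leq2^{j+1}|b-a|$. We may therefore take $g=4^{j+1}$ on $[a_{j+1},a_j)$, $g=4^{j_0+1}$ on $[a_{j_0},\infty)$, and $g(0)=\infty$. Then
\[
\int_0^{a_{j_0}}g^p\,da=\sum_jj^22^{-j}4^{(j+1)p},
\]
which is finite for $p<1/2$.
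\end{proof}

Theorems \ref{thm:bm} and \ref{thm:sharp} together give the dichotomy announced in the introduction.

\begin{cor}
For a modulus $\omega$, the following are equivalent.
\begin{enumerate}
\item $\int_0^1dr/\sqrt{r\omega(r)}=\infty$.
\item For every $\mu$ with modulus $\omega$, the problem is well posed for almost every Brownian path.
\item For every bounded $\mu$ with modulus $\omega$, pathwise uniqueness holds for \eqref{eq:main}.
\item For every bounded $\mu$ with modulus $\omega$, \eqref{eq:main} has a strong solution.
\end{enumerate}
\end{cor}

\begin{rem}[H\"older drift of the maximum]
Take $\omega(r)=r\log^3(1/r)$ near $0$. Then \eqref{eq:max} is a scalar equation with additive noise and no strong solution, although its drift is a bounded function of the running maximum that is H\"older continuous of every order less than one.
\end{rem}

\end{document}
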